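# Supergravity Inflation with Minimal Non-thermal Gravitino Production

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a supergravity inflation model in which the supersymmetry breaking field is never displaced from its minimum, and non-thermal gravitino production is reduced, up to a constant factor, to what the expansion alone creates. Our main tool is an exact result. On a flat Friedmann background, the helicity-1/2 sector of $N=1$ supergravity is a set of ordinary Majorana fermions with an explicit, momentum-independent mass matrix. This holds for any number of multiplets, any Kähler potential, complex fields and non-zero $D$-terms. With it we follow modes of all momenta from inflation through the epoch in which the goldstino changes identity. The resulting yield is bounded above and below by constant multiples of $m_{3/2}T_{RH}/M_p^2$.

## I. Introduction

A supergravity model of inflation must fit the microwave background without leaving too many long-lived particles behind. Two non-thermal sources are dangerous. The supersymmetry breaking field may be displaced during inflation and decay later into gravitinos, and the oscillating inflaton may create gravitinos directly [1–3].

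Greene, Kadota and Murayama [4] treated both sources in one model. They obtained $n_{3/2}/s\simeq3.5\times10^{-14}$ for the first and $n_{3/2}/s\lesssim6.3\times10^{-15}$ for the second, in units of $T_{RH}/10^{10}\,$GeV. The second number comes from filling the Fermi sphere up to the inflaton mass. Their integration stopped before the hidden sector takes over supersymmetry breaking, and they left open the cases of three or more chiral fields and of gauge interactions.

It was later found that the inflaton generically decays into gravitinos [5], and that this decay can be suppressed [6]. Ema, Mukaida, Nakayama and Terada [7] estimated the abundance for real fields and concluded that models with a stabilizer field are safe. Roberts and Sorbo [8] reduced a two-field stabilizer system with a complex inflaton and vanishing gravitino mass to Dirac form.

The most general treatment we know is that of Kolb, Long, McDonough, Verner and Wang [9]. It allows any number of chiral multiplets and any Kähler metric, on real trajectories and without vector multiplets. Extending [10], they showed that all characteristic speeds equal one, and they solved three two-field models numerically. Where an oscillating field can decay into gravitinos, their spectra grow with momentum until that field has decayed.

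We go further in two respects. First, we remove the restrictions to real fields and chiral multiplets, and put all the mixing into one closed-form mass matrix, Eq. (16). Second, for a three-field model we derive upper and lower bounds of the same order on the final gravitino number, Eq. (28), with no cutoff in momentum or time. The upper bound improves on the Fermi sphere estimate by the ratio of the gravitino mass to the inflaton mass. The lower bound shows that this scaling is optimal.

Section II defines the model. Section III treats the moduli problem, the gravitino equations and the abundance. Section IV discusses the scope of the results.

## II. Setup

We set $M_p=1$ and take an inflaton $\Phi$, a stabilizer $S$ and a hidden field $Z$, with

$$K=-3\ln\Big[1+\frac{(\Phi-\bar\Phi)^2}{6}-\frac{|S|^2+|Z|^2}{3}+\frac{|S|^4}{9}+\frac{|Z|^4}{3\Lambda^2}\Big],\tag{1}$$

$$W=Sf(\Phi)+m\,(1+\sqrt3\,Z+Z^2+S^2).\tag{2}$$

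Here $m>0$ and $\Lambda<1$. The term $Sf(\Phi)$ and the shift symmetry are from [11], and the logarithmic form of $K$ is the standard way to obtain conformally coupled scalars [12]. The $|Z|^4$ term can arise from the O'Raifeartaigh loop of [4], with the fields in the loop heavier than the inflaton. The coefficients of $Z^2$ and $S^2$ are tuned to cancel the tadpoles of $Z$ and $S$.

On the line $\Phi=\bar\Phi$, $S=Z=0$, the function $K$ and its first and third derivatives vanish. The metric is the identity, $K_{\Phi\Phi}=-1$, and the gravitino mass is the constant $m$. In the order $(\Phi,S,Z)$, the quantities $F_I=e^{K/2}D_IW$ and $m_{IJ}=e^{K/2}D_ID_JW$ are

$$F=(0,\;f,\;\sqrt3\,m),\qquad (m_{IJ})=\begin{pmatrix}-m&f'&0\\ f'&2m&0\\0&0&2m\end{pmatrix}.\tag{3}$$

Therefore

$$V=|F|^2-3m^2=f^2,\qquad \partial_IV=m_{IJ}\bar F_J-2mF_I=(ff',\,0,\,0).\tag{4}$$

Motion along this line solves the field equations exactly, and it does not depend on $m$.

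### A. Inflaton Sector

We define $f$ by

$$f'=M\,(1-\kappa f/M)^q,\qquad f(0)=0,\qquad \kappa>0,\quad q=1\text{ or }2,\tag{5}$$

where $M$ is the inflaton mass. For $q=1$ this is an exponential plateau, and $\kappa=2/\sqrt3$ gives the Starobinsky potential. For $q=2$ we have $f=M\Phi/(1+\kappa\Phi)$, a plateau with a power-law approach of the kind studied in [13].

For $q=2$, with $b=1+\kappa\Phi$ and canonical field $\sqrt2\,\Phi$, slow roll gives

$$\epsilon=\frac{\kappa^2}{b^2(b-1)^2},\qquad \frac{dN}{db}=\frac{b(b-1)}{\kappa^2},\qquad 1-n_s=4b\epsilon,\qquad r=16\epsilon .$$

Taking $\kappa=1$ and $N=50$ gives $b\simeq5.87$, $n_s\simeq0.971$ and $r\simeq0.020$. The scalar amplitude fixes $M\simeq3\times10^{-5}$. These values agree with current data [14], whereas the cubic hilltop of [4] gives $n_s\simeq1-4/N\simeq0.93$ for $N=60$.

Writing $\dot\Phi=\sqrt3H\cos\theta$ and $f=\sqrt3H\sin\theta$, the exact background equations are

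$$\dot H=-3H^2\cos^2\theta,\qquad \dot\theta=f'+3H\sin\theta\cos\theta .\tag{6}$$

We take the solution that emerges from the plateau, with $H\to M/\sqrt3\kappa$ as $t\to-\infty$.

In all our bounds, $A\lesssim B$ means $A\le CB$ with $C$ depending only on $\kappa$ and $q$. We write $A\asymp B$ when this holds in both directions. We assume that $m/M$ is smaller than a constant depending only on $\kappa$ and $q$.

At late times (6) gives $\dot\theta=M+O(H)$ and $H\simeq2/3t$. Since $d\ln(a^3H^2)/dt=-3H\cos2\theta$, an integration by parts shows that $a^3H^2$ has a positive limit. Let $a_e$ mark the end of inflation and $a_*$ the time when $H=m$. Then

$$H\asymp M\quad(a\le a_e),\qquad H\asymp M(a_e/a)^{3/2}\asymp m\,(a_*/a)^{3/2}\quad(a\ge a_e).\tag{7}$$

In particular, $H\lesssim m(a_*/a)^{3/2}$ at all times.

### B. Hidden Sector

Expanding about the trajectory at $m=0$ gives

$$K_{\Phi\bar\Phi}=1+2(\mathrm{Im}\,\Phi)^2+\tfrac13(|S|^2+|Z|^2)+\dots,$$

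$$V=f^2+(f'^2-ff''+\tfrac43f^2)(\mathrm{Im}\,\Phi)^2+(f'^2+\tfrac23f^2)|S|^2+\tfrac23f^2|Z|^2+\dots$$

Including the contribution of $K_{\Phi\bar\Phi}\dot\Phi^2$, the effective masses are

$$m_Z^2=2H^2+\dot H,\qquad m_S^2=f'^2+2H^2+\dot H,\qquad m^2_{\mathrm{Im}\Phi}=f'^2-ff''+4H^2+\tfrac{10}3\dot H .\tag{8}$$

All three are positive during inflation, so the trajectory is an attractor. The first is exactly the conformal coupling.

Restoring $m$ adds $12m^2/\Lambda^2\mp2m^2$ to the squared masses of $\mathrm{Re}\,Z$ and $\mathrm{Im}\,Z$. It also adds a $Z$–$S$ mixing of order $mf$, and entries of order $mf'$ and $m^2$ among the heavy fields. For $m\ll M$, the origin is therefore a locally stable Minkowski vacuum, with supersymmetry broken by $F_Z$.

## III. Harmful Relics

### A. Moduli Problem

Coherent moduli oscillations arise when the minimum during inflation differs from the final one, and they are avoided if the two coincide [15]. By (4), $Z=0$ solves its equation of motion during inflation, during the oscillations and in the vacuum. The coherent energy of $Z$ thus vanishes identically, and so does the contribution estimated as $3.5\times10^{-14}$ in [4]. This does not require an intermediate-scale mass for $Z$.

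Quanta of $Z$ are still created by the expansion. Because $Z$ is conformally coupled, the standard estimate [16] for their yield is of order $m_ZT_{RH}/M_p^2$, with $m_Z\simeq\sqrt{12}\,m/\Lambda$. This estimate neglects the small $Z$–$S$ mixing, and it is not part of the bound proved below.

### B. Gravitino Equations

This subsection applies to any two-derivative $N=1$ supergravity with chiral and vector multiplets. The background is any flat, homogeneous solution with vanishing gauge fields. We use the conventions of [17], with $(\gamma^0)^2=-1$. Explicit $\gamma^0$ and $\gamma^i$ are flat matrices.

Let $\chi^I$ run over all chiral fermions and gauginos, written as Majorana spinors in an orthonormal frame. The background depends only on time, so we can transport the frame and choose the Kähler phase to remove all internal connections from the time derivatives.

Let $v^I$ be the scalar velocities in this frame. For a gaugino, set $v^I=0$ and $F_I=i\mathcal P_I/\sqrt2$, where $\mathcal P_I$ is the $D$-term. Let $m_{IJ}$ be the spin-1/2 mass matrix in the Lagrangian. In this subsection $m=e^{K/2}W$ may be complex and time dependent. The Friedmann equation reads

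$$|v|^2+|F|^2=3\alpha,\qquad \alpha\equiv H^2+|m|^2,$$

and we assume $\alpha>0$. Define

$$Q^I=\tfrac1{\sqrt2}P_L(v^I\gamma^0-\bar F_I)+\text{c.c.},\qquad R^I=\tfrac1{\sqrt2}P_L(v^I-\bar F_I\gamma^0)+\text{c.c.},$$

$$\tilde m=mP_R+\bar mP_L,\qquad B=H\gamma^0+\tilde m,\qquad \hat\nabla_\mu=\nabla_\mu+\tfrac12\gamma_\mu\tilde m ,$$

where c.c. conjugates the coefficients and exchanges $P_L$ with $P_R$. Then

$$\hat\nabla_i=\partial_i+\tfrac a2\gamma_iB,\qquad B^\dagger B=\alpha,\qquad \gamma^iB=B^\dagger\gamma^i,\qquad \gamma^0\gamma^iQ=R\gamma^i .\tag{9}$$

The linearized field equations [17] are

$$\gamma^{\mu\rho\sigma}\hat\nabla_\rho\psi_\sigma=J^\mu\equiv\tfrac1{\sqrt2}(\bar v^I\gamma^0+F_I)\gamma^\mu P_L\chi^I+\text{c.c.},\tag{10}$$

$$\gamma^\mu(\nabla_\mu\chi^I-Q^I\psi_\mu)+(m_{IJ}P_L+\bar m_{IJ}P_R)\chi^J=0 .\tag{11}$$

They are invariant under $\delta\psi_\mu=\hat\nabla_\mu\varepsilon$, $\delta\chi=Q\varepsilon$. The frame components of the source are $J^0=-\gamma^0Q^\dagger\chi$ and $J^i=-\gamma^i\gamma^0R^\dagger\chi$.

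For comoving momentum $k\neq0$, decompose

$$\psi_i=\psi_i^T+a\gamma_i\lambda+\partial_i\xi,\qquad \gamma^i\psi_i^T=\partial_i\psi_i^T=0 .$$

The helicity-3/2 part $\psi^T_i$ decouples and obeys a Dirac equation with mass $m$ [1].

The usual next step is the unitary gauge $Q^\dagger\chi=0$. Instead we use $\delta\lambda=B\varepsilon/2$ to set $\lambda=0$. This is the fermionic analogue of the flat gauge of Mukhanov and Sasaki [18]. It is algebraic and fixes $\varepsilon$ completely. In it, $\chi$ equals the gauge-invariant combination $\chi-2QB^{-1}\lambda$.

Now $\psi_i=\partial_i\xi$ in the helicity-1/2 sector. Using $\gamma^{ij}\gamma_i=-2\gamma^j$, the time component of (10) becomes

$$B^\dagger\,a^{-1}\gamma^i\partial_i\xi=Q^\dagger\chi .\tag{12}$$

Next contract the spatial components of (10) with $k_i$. Every term containing $\xi$ or $\partial_j\psi_0$ vanishes by antisymmetry. Since $\gamma^{i0j}\gamma_j=2\gamma^i\gamma^0$, what remains is

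$$B\psi_0=R^\dagger\chi .\tag{13}$$

Equations (12) and (13) are the equations of motion of $\psi_0$ and $\xi$. In this gauge neither field has a time derivative in the action. Both are therefore auxiliary, and eliminating them leaves the canonical kinetic term of $\chi$ unchanged. Substituting them into (11) gives

$$-\gamma^\mu Q\psi_\mu=\alpha^{-1}\gamma^0\,(RBQ^\dagger-QB^\dagger R^\dagger)\,\chi .\tag{14}$$

To evaluate this, use blocks $(\chi_L,\chi_R)$, in which

$$\gamma^0=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad B=\begin{pmatrix}\bar m&H\\-H&m\end{pmatrix},\quad \sqrt2\,Q=\begin{pmatrix}-\bar F&v\\-\bar v&-F\end{pmatrix},\quad \sqrt2\,R=\begin{pmatrix}v&-\bar F\\F&\bar v\end{pmatrix}.$$

Multiplication gives

$$2RBQ^\dagger=\begin{pmatrix}X&-\bar Y\\ Y&\bar X\end{pmatrix},$$

$$X=H(v\bar v^T-\bar FF^T)-\bar m\,vF^T-m\bar F\bar v^T,\qquad Y=H(F\bar v^T+\bar vF^T)+m\,\bar v\bar v^T-\bar m\,FF^T .$$

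Here $X$ is Hermitian and cancels in (14), while $Y$ is symmetric. The right side of (14) is thus $(YP_L+\bar YP_R)\chi/\alpha$. The canonical field $\Psi=a^{3/2}\chi$ obeys

$$\big(\gamma^0\partial_t+i\gamma^ik_i/a+\mathcal MP_L+\bar{\mathcal M}P_R\big)\Psi=0,\tag{15}$$

$$\boxed{\;\mathcal M_{IJ}=m_{IJ}+\frac{H(\bar v^IF_J+F_I\bar v^J)+m\,\bar v^I\bar v^J-\bar m\,F_IF_J}{H^2+|m|^2}\;}\tag{16}$$

The entire effect of the gravitino is the second term. It is the matrix $\alpha^{-1}\begin{pmatrix}m&H\\H&-\bar m\end{pmatrix}$, whose norm is $\alpha^{-1/2}$, sandwiched between the columns $(\bar v,F)$. Its rank is therefore at most two and its norm at most $3\sqrt\alpha$, however many fields there are. All characteristic speeds are manifestly one.

Three limits check (16):

- In a Minkowski vacuum, $m_{IJ}\bar F_J=2\bar mF_I$ gives $\mathcal M\bar F=-\bar mF$. The goldstino direction has mass $|m|$ and describes the longitudinal gravitino.
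- For one real field, (16) reproduces Eq. (2.34) of [7].
- For a stabilizer model with $m=0$, it gives a Dirac mass $m_{\Phi S}+\bar vF_S/H$. Its modulus agrees with Eqs. (35)–(36) of [8].

### C. Non-thermal Production of Gravitino

We return to the model (1), (2). Put $g=m/\sqrt\alpha$ and $h=H/\sqrt\alpha$. Note that $g$ increases with time and that $gH\le\min(m,H)$. Equations (3) and (16) give $\mathcal M=\mathcal M_0+\delta\mathcal M$, with

$$\mathcal M_0=\begin{pmatrix}-m&M&0\\M&2m&0\\0&0&-m\end{pmatrix},$$

$$\delta\mathcal M=(f'-M)\begin{pmatrix}0&1&0\\1&0&0\\0&0&0\end{pmatrix}+3H\begin{pmatrix}gh\cos^2\theta&h^2\sin\theta\cos\theta&gh\cos\theta\\ h^2\sin\theta\cos\theta&-gh\sin^2\theta&-g^2\sin\theta\\ gh\cos\theta&-g^2\sin\theta&gh\end{pmatrix}.\tag{17}$$

The eigenvalues $\mu$ of $\mathcal M_0$ are $-m$ and $m/2\pm(M^2+9m^2/4)^{1/2}$. The first belongs to the final gravitino. The two heavy fermions have masses $M\pm m/2+O(m^2/M)$, so the inflaton cannot decay into one of them and a gravitino. The importance of such thresholds was noted in [19].

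For each helicity, (15) becomes the unitary evolution

$$i\dot u=(p\sigma_1+\sigma_3\mathcal M)u,\qquad p=k/a,\quad u\in\mathbb C^6 .$$

Expand $u$ in the real eigenvectors of $p\sigma_1+\sigma_3\mathcal M_0$, whose energies are $E_j=\pm\sqrt{p^2+\mu^2}$. The coefficients obey

$$i\dot c_j=E_jc_j+\sum_lU_{jl}c_l,\qquad |c|=1 .\tag{18}$$

The Hermitian matrix $U$ has two parts. One is $\sigma_3\delta\mathcal M$. The other comes from the rotation of the eigenvectors, and couples the two states of the same $\mu$ with strength $|\mu|pH/2E^2$.

Label the positive-energy gravitino by $j=0$, with $E_0=\omega=\sqrt{p^2+m^2}$. The Bunch–Davies vacuum consists of the three orthonormal solutions that have only negative-energy components as $t\to-\infty$. The final occupation number $N_k\le1$ is the sum of $|c_0(\infty)|^2$ over these three.

**Removing oscillating terms.** We use a version of the adiabatic iteration of [20]. Say that a function of $(p,H,\theta)$ has *size* $w$ if it is a trigonometric polynomial in $\theta$ whose coefficients, and their repeated derivatives under $p\partial_p$ and $H\partial_H$, are $\lesssim w$.

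By (5) and (6), if $A$ has size $w$, then $\dot A-M\partial_\theta A$ has size $wH$. From (17) we read off three facts:

1. Every $U_{jl}$ has size $H$.
2. When $H\lesssim\omega$, every $U_{0l}$ has size $gH$. For the rotation term this uses $m/\omega\lesssim g$.
3. $U_{0l}$ contains only the harmonics $e^{\pm i\theta}$ if $l$ is heavy, and is independent of $\theta$ if $l$ is light.

Suppose that $i\dot y-\omega y$ contains a term $A(p,H)e^{in\theta}c_l$ with $A$ of size $w$. Make the substitution

$$y\to y+\frac AD\,e^{in\theta}c_l,\qquad D=\omega-E_l+nM .\tag{19}$$

By (18) this cancels the term. If $1/D$ has size $1/\omega$, it changes $y$ by $O(w/\omega)$ and generates new terms of size $wH/\omega$.

Terms with $l=n=0$ have $D=0$. In these we replace $c_0$ by $y$, which again costs only terms of the next order, and absorb them into the frequency of $y$.

Starting from $y=c_0$, one round of substitutions gives a variable $y_1$, and a second round gives $y_2$. They satisfy

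$$|y_1-c_0|\lesssim \frac{gH}\omega,\qquad |y_2-y_1|\lesssim \frac{gH^2}{\omega^2},\qquad i\dot y_2=(\omega+U_{00}+\nu)\,y_2+O\Big(\frac{gH^3}{\omega^2}\Big).\tag{20}$$

Here $U_{00}$ is real. The term $\nu$ comes from products $U_{0l}U_{l0}/D$, so $|\nu|\lesssim g^2H^2/\omega$.

Let $x=k/(a_*m)$. For $x<1$ we use only $N_k\le1$, so assume $x\ge1$. Let $H_k$ and $g_k$ be the values of $H$ and $g$ when $p=M$. Fix a constant $L\ge20$ larger than every harmonic number generated in three rounds. We divide the history of the mode into four stages.

**Stage 1: $p\ge LM$.** Positive-energy states are nearly degenerate here, so we remove only couplings between positive and negative energies. Split $c=(c_+,c_-)$ accordingly and put $d=c_++Tc_-$ for a $3\times3$ matrix $T$. Then

$$i\dot d=Gd+\rho\,c_-,$$

$$G=E_++U_{++}+TU_{-+},\qquad \rho=U_{+-}+i\dot T+T(E_-+U_{--})-GT .$$

A term $Ae^{in\theta}$ in $\rho_{jl}$ is cancelled by adding $Ae^{in\theta}/(E_j-E_l+nM)$ to $T_{jl}$. These denominators are at least $p$. Starting from $T=0$, three rounds give $T$ of size $H/p$ and $\rho$ of size $H^4/p^3$. Row $0$ of each has an extra factor $g$, because every term in that row begins with row $0$ of $U$ or of $T$.

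Let $\tilde a=\min(a_e,k/M)$ and $\delta=\tilde aM/k\le1$. By (7),

$$\delta\asymp(H_k/M)^{2/3},\qquad H/p\lesssim\delta\,\min\big(a/\tilde a,\,(\tilde a/a)^{1/2}\big).$$

The anti-Hermitian part of $G$ is $O(H^2/p)$, so its time integral is bounded. Since $d\to0$ in the far past,

$$|d|\lesssim\int(H/p)^3\,d\ln a\lesssim\delta^3\min\big(1,(a/\tilde a)^3\big).$$

Row $0$ of the equation for $d$ then gives

$$|d_0|\lesssim\int g\,\big[\,|d|+(H/p)^3\big]\,d\ln a\lesssim g_k\delta^3\big(1+\ln\delta^{-1}\big)\lesssim g_k(H_k/M)^{3/2}.$$

At $p=LM$, the first-order coefficients of $c_-$ in $d_0$ and in $y_1$ are identical. The remaining first-order terms of $y_1$ multiply $c_+$, and $|c_+|\lesssim H_k/M$. Hence $|y_1-d_0|\lesssim g_k(H_k/M)^2$, and the stage ends with

$$|y_1|\lesssim g_k(H_k/M)^{3/2}.\tag{21}$$

**Stage 2: $M/L\le p\le LM$.** This stage lasts a bounded number of e-folds, so $H\asymp H_k$, $g\asymp g_k$ and $\omega\asymp M$. Up to $O(m)$, the detunings are as follows.

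- For heavy $l$ with $E_l>0$, $D=nM-(\sqrt{p^2+M^2}-p)$. The bracket lies between $0$ and $M$, at a distance $\gtrsim M$ from both, so $|D|\gtrsim M$ for every $n$.
- For $l=0$, $D=nM$.
- For $E_l<0$, the first-order terms allowed by fact 3 have $D\ge p$.

The first round is therefore allowed, and leaves terms of size $w=g_kH_k^2/M$. Apart from $l=n=0$, only those with $E_l<0$ can resonate. For these, $-\dot D=H(p^2/\omega+p^2/|E_l|)\asymp\eta^2$, where $\eta=\sqrt{H_kM}$.

For these terms, replace $1/D$ in (19) by $D/(D^2+\eta^2)$. The change in $y$ is $\lesssim w/\eta$, and the terms left over are

$$\lesssim w\Big[\frac{\eta^2+|\dot D|}{D^2+\eta^2}+\frac H\eta\Big].$$

Integrating the first part over $D$ and the second over $t$ gives $O(w/\eta)$. By (20), the non-resonant terms contribute $O(w/M)$, and $\int|\nu|dt\lesssim1$. Since $w/M\lesssim w/\eta=g_k(H_k/M)^{3/2}$, the bound (21) still holds at $p=M/L$.

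**Stage 3: $p\le M/L$ and $a\le a_*/x^2$.** This stage covers the time spent well outside the horizon. It occurs only if $x^3\le M/(Lm)$. Directly from (18), $|c_0|$ changes by at most a constant times

$$\int\Big(g+\frac mp\Big)d\ln a\;\lesssim\;\frac mM\Big(1+\ln\frac{M}{mx^3}\Big)+x^{-3}\;\lesssim\;x^{-3}.\tag{22}$$

The logarithm counts the e-folds of inflation within the stage, during which $g\lesssim m/M$. After inflation we used $g\lesssim(a/a_*)^{3/2}$, and throughout $m/p=a/(xa_*)$. At both ends of the stage $H\lesssim\omega$, so $|y_1-c_0|\lesssim g\lesssim x^{-3}$.

**Stage 4: $p\le M/L$ and $a\ge a_*/x^2$.** By (7), $H\lesssim p$ from here on. The heavy energies satisfy

$$\big||E_l|-M\big|\le \frac m2+\frac{9m^2}{8M}+\frac{p^2}{M}\le\frac34\,\omega .$$

It follows that $|D|\ge\omega/4$ for every $(l,n)\ne(0,0)$. This is where the closed decay channel enters. The derivatives of $D$ under $p\partial_p$ are $O(\omega)$, so (20) holds until $t=\infty$.

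Using $gH\le\min(m,H)$, $\omega\ge p=xma_*/a$ and (7), we find

$$\int|\nu|\,dt\lesssim x^{-1}\int\min\Big(\frac a{a_*},\sqrt{\frac{a_*}a}\Big)d\ln a\lesssim1,$$

$$\int\frac{gH^3}{\omega^2}\,dt\lesssim x^{-2}\int\min\Big(\sqrt{\frac a{a_*}},\frac{a_*}a\Big)d\ln a\lesssim x^{-2}.\tag{23}$$

The same estimate gives $|y_2-y_1|\lesssim x^{-2}$ at the start of the stage, and $y_2-c_0\to0$ as $t\to\infty$.

**Upper bound.** Combining (21), (22) and (23), we have for every momentum

$$N_k\lesssim\min\Big\{1,\;\Big(\frac{a_*m}k\Big)^4+\frac{m^2}{H_k^2+m^2}\,\frac{H_k^3}{M^3}\Big\}.\tag{24}$$

The helicity-3/2 modes obey (18) with only the two light states and $\delta\mathcal M=0$, so (24) holds for them too.

Each pair of helicities contributes $\pi^{-2}\int k^2N_k\,dk$ to $a^3n_{3/2}$. The first term of (24), cut off at $N_k=1$, gives $O(a_*^3m^3)$. For $k\le a_eM$, the second term gives $O(a_e^3Mm^2)=O(a_*^3m^4/M)$. For $k\ge a_eM$, Eq. (7) implies $k^3\asymp a_*^3m^2M^3/H_k^2$, and the second term gives at most a constant times

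$$a_*^3m^2\int_0^\infty\frac{m^2\,dH}{H^2+m^2}=\frac\pi2\,a_*^3m^3 .$$

Hence

$$a^3n_{3/2}\lesssim a_*^3m^3 .\tag{25}$$

**Lower bound.** Consider a helicity-3/2 mode, with Hamiltonian $p\sigma_1+m\sigma_3$ and $x\ll1$. The following is the familiar behavior of a free fermion [16], with the errors made explicit.

1. Until $p=M$, the eigenvectors turn by $O(m/M)$. The state remains an eigenstate of $\sigma_1$ to this accuracy.
2. Until $p=m$, it departs from that eigenstate by at most $\int m\,dt\lesssim(m/M)\ln(M/m)+x^{3/2}$. The two eigenstates of $\sigma_3$ are then equally populated, up to this error.
3. Until $a=a_*$, their populations change by $O(\int p\,dt)=O(x+m/M)$.
4. Afterwards $p/m\le x$, so the eigenvectors turn by only $O(x)$ as they approach those of $\sigma_3$.

Thus

$$N_k=\tfrac12+O\big(x+(m/M)\ln(M/m)\big),\tag{26}$$

and $N_k\ge1/4$ for all $x$ below a fixed constant. It follows that

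$$a^3n_{3/2}\gtrsim a_*^3m^3 .\tag{27}$$

**The abundance.** By (7), the limit of $a^3H^2$ is $\asymp a_*^3m^2$. Equations (25) and (27) therefore show that the final number of gravitinos of all helicities satisfies

$$\boxed{\;n_{3/2}=C\,m_{3/2}\,H^2\quad(t\to\infty),\qquad 0<C_1\le C\le C_2<\infty,\;}\tag{28}$$

where $C_1$ and $C_2$ depend only on $\kappa$ and $q$. They are independent of $m_{3/2}=m$, $M$ and $\Lambda$.

To convert this to a yield we use the sudden-decay approximation, as in [4]. We assume that the inflaton width is much smaller than $m_{3/2}$, that is $T_{RH}\ll\sqrt{m_{3/2}M_p}$. Setting $3H^2M_p^2=\frac34T_{RH}\,s$ gives

$$\frac{n_{3/2}}s=\frac C4\,\frac{m_{3/2}T_{RH}}{M_p^2}\simeq4\times10^{-23}\,C\,\Big(\frac{m_{3/2}}{100\ \mathrm{TeV}}\Big)\Big(\frac{T_{RH}}{10^{10}\ \mathrm{GeV}}\Big).\tag{29}$$

A Fermi sphere filled up to the inflaton mass at the end of inflation would give $n_{3/2}/s\sim MT_{RH}/M_p^2$. Equation (29) is smaller by a factor of order $m_{3/2}/M$. Apart from $C$, which we have not evaluated, it lies eight orders of magnitude below the bound of [4] for $m_{3/2}=100$ TeV, and ten below for $1$ TeV.

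## IV. Conclusion and Discussion

We reduced the helicity-1/2 sector of supergravity on a flat Friedmann background to the Dirac equation (15) with the mass matrix (16). At the level of the quadratic action, this covers the cases of many chiral fields and of gauginos left open in [4]. It also covers the complex trajectories excluded in [7, 9].

In the model (1), (2), the hidden field has no coherent oscillation, and the non-thermal gravitino number obeys (28). The derivation includes inflation, preheating, the resonances of the inflaton condensate and the change of goldstino at $H\sim m_{3/2}$. The lower bound uses only a constant gravitino mass and the expansion history (7). No model with those two properties can do better by more than a constant factor.

The result has three limitations. First, the cancellation in (4) is a tree-level tuning that no symmetry protects. If it is relaxed, or if $Z$ couples linearly to the plasma, a displacement returns and must be controlled by a large $m_Z$, as in [4, 6]. Second, (28) counts gravitinos created by the homogeneous background. It does not count decays of $Z$ quanta, which we only estimated, or decays of heavy inflaton-sector quanta, which depend on the couplings responsible for reheating. Third, thermal production is unchanged and continues to limit $T_{RH}$.
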